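\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\st}{{}^{*}}

\title{A uniform criterion for universal diagonal forms\\ of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prakash showed that the universal diagonal forms of even degree $m$ over a totally real number field $K$ are characterized by a finite criterion set, and left open how large its elements can be. For every even $m\geq4$ we prove a criterion that is uniform in the field: a diagonal form is universal as soon as it represents the totally positive integers that cannot be split into more than $C$ totally positive summands, where $C$ depends only on $m$ and $[K:\Q]$. Consequently, the norms of the elements of the minimal criterion set are at most a constant times the discriminant of $K$. This order of magnitude is attained by infinitely many fields of each even degree.

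\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11E76, 11P05, 11R80, 11U10.
\end{abstract}

\section{Introduction}

By the $15$-Theorem of Conway--Schneeberger \cite{bh} and the $290$-Theorem of Bhargava--Hanke \cite{bha}, the universality of a positive definite quadratic form over $\Z$ can be tested on a short list of integers. Such a list is called a \emph{criterion set}. Finite criterion sets exist over every totally real number field $K$ by the work of Chan--Oh \cite{co}. Kala--Kr\'asensk\'y--Romeo \cite{kkr} proved that there is a smallest one, and asked for a bound on the norms of its elements.

Recently, Kala--Man--Visser--Yatsyna \cite{kmvy} answered this question for real quadratic fields of large discriminant $\Delta_K$. For classical quadratic forms their bound is $\exp((24\Delta_K)^{476})$. They also determined the minimal criterion sets over $\Q(\sqrt{n^2-1})$, for $n$ large and $n^2-1$ squarefree. These sets are far smaller than the general bound suggests: they consist of the integers from the $15$- or $290$-Theorem multiplied by totally positive units.

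For $m$-ic forms of even degree $m\geq4$, Kala--Prakash \cite{kp} showed that there is no finite criterion set. For \emph{diagonal} forms, however, Prakash \cite[Theorem 1.1]{pr} proved that there is a unique minimal criterion set $\overline{\mathcal C}_K^{(m)}\subset\co_K^+/\co_K^{\times m}$, that it is finite, and that it consists of the \emph{critical} elements. A class is critical if some totally positive definite diagonal $m$-ic form represents every class except this one. As noted in \cite{pr}, the proof gives no bound on the norms of these elements.

\medskip

In this article we find how large critical elements can be as $K$ varies among fields of a given degree. The natural measure of size is additive. The \emph{length} $\ell(\alpha)$ of $\alpha\in\co_K^+$ is the largest number of terms in an expression of $\alpha$ as a sum of elements of $\co_K^+$. Thus the elements of length $1$ are the indecomposables, and $\ell(n)=n$ when $K=\Q$. Our main result is the following.

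\begin{theorem}\label{main}
Let $m\geq4$ be even and let $d\geq1$. There is a constant $C=C(m,d)$ with the following property. Let $K$ be any totally real number field of degree $d$, and let $Q$ be a totally positive definite diagonal $m$-ic form over $K$ that represents all $\alpha\in\co_K^+$ with $\ell(\alpha)\leq C$. Then $Q$ is universal. Moreover, every element of $\co_K^+$ has a representation by $Q$ in which at most $C$ variables are non-zero.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $m\geq4$ be even and let $K$ be totally real of degree $d$. Every $\alpha\in\overline{\mathcal C}_K^{(m)}$ satisfies
\[
\ell(\alpha)\leq C(m,d)\qquad\text{and}\qquad \N(\alpha)\ll_{m,d}\Delta_K,
\]
and $\#\overline{\mathcal C}_K^{(m)}\ll_{m,d}\Delta_K(\log 2\Delta_K)^{d-1}$. For every even $d$, there are infinitely many $K$ of degree $d$ that have a critical element of norm $\gg_d\Delta_K$.
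\end{corollary}

\begin{rem}
The constant $C(m,d)$ comes from a compactness argument, and we do not compute it. Already for $d=1$, an explicit value would decide the universality of every diagonal form over $\Z$, including those with too few variables for the circle method. We also do not treat $m=2$. The assumption $m\geq4$ is used exactly once, in Corollary \ref{cor:rigid}.
\end{rem}

The proof in \cite{pr} combines escalation with an asymptotic local--global principle over $K$. Such a principle does not reach our range: when $\N(\alpha)$ is comparable with $\Delta_K$, the possible values of a variable in a representation of $\alpha$ need not even span $K$. We work instead with the additive semigroup $\co_K^+$.

Our strategy is as follows. If an element has many representations with disjoint sets of variables, then all its multiples are represented, by the Hilbert--Waring theorem. In Section \ref{S3} we subtract such elements from $\alpha$ for as long as possible, and show that only few variables take small values below what remains. In Section \ref{S5} we deduce that a variable with one small value has all its relevant values in a single lattice of controlled size. The totally positive part of this lattice spans a polyhedral cone, whose extreme rays we study in Section \ref{S6}. Near each of them, either unboundedly many variables take values, or finitely many variables represent all totally positive integers on a line over a subfield of bounded discriminant. In the first case we apply a local--global principle over $\Z$ with polynomial bounds, which is proved in Section \ref{S4}. Section \ref{S7} puts the pieces together.

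Several ingredients are borrowed. Lemma \ref{lem:norm} is the argument of Kala--Yatsyna \cite[Theorem 5]{ky}. Lemmas \ref{lem:dec} and \ref{lem:lp} adapt the proofs of the integer Carath\'eodory theorems of Eisenbrand--Shmonin \cite{es} and Cook--Fonlupt--Schrijver \cite{cfs}. The use of sunflowers to find disjoint subsets with equal sums goes back to Erd\H os--S\'ark\"ozy \cite{esa}. The field $A$ in the proof of Proposition \ref{prop:line} is a version of Harrison's center of a form \cite{ha}.

\section{Preliminaries}

\subsection{Number fields and diagonal forms}

Let $K$ be totally real of degree $d$, with embeddings $\sigma_1,\dots,\sigma_d$ and ring of integers $\co=\co_K$. We write $\co^+$ for the set of totally positive integers and put $\co^+_0=\co^+\cup\{0\}$. For $x,\gamma\in K$, the notation $x\preceq\gamma$ means that $\sigma_j(x)\leq\sigma_j(\gamma)$ for all $j$, and $|x|\preceq\gamma$ means that $\pm x\preceq\gamma$. We set $\ell(0)=0$. The length is monotone with respect to $\preceq$. For $\gamma\in\co^+$ we put
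\[
B(\gamma)=\#\{x\in\co\mid |x|\preceq\gamma\}.
\]

Throughout, $m\geq4$ is even and $Q=\sum_i a_ix_i^m$ with $a_i\in\co^+$. We refer to the indices $i$ as \emph{variables}, and to the elements $a_iy^m$ with $y\in\co$ as the \emph{values} of the variable $i$. The subform in a set $I$ of variables is denoted by $Q_I$. The \emph{support} of a representation $Q(x)=\alpha$ is $\{i\mid x_i\neq0\}$.

\subsection{Classical results}

We use the following theorems. As usual, $e(z)=\exp(2\pi iz)$.

\begin{itemize}
\item \emph{Hilbert--Waring} \cite{va}. There is $g=g(m)$ such that every positive integer is a sum of $g$ $m$th powers of integers.

\item \emph{Sunflower lemma} \cite{er}. Among more than $t!\,(k-1)^t$ distinct sets of size $t$ there are $k$ that become pairwise disjoint when their common intersection is removed. The resulting sets are called \emph{petals}.

\item \emph{Kneser} \cite{kn}. If $X_1,\dots,X_L$ are non-empty subsets of a finite abelian group and $P$ is the stabilizer of $X_1+\dots+X_L$, then $|X_1+\dots+X_L|\geq\sum_l|X_l+P|-(L-1)|P|$.

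\item \emph{Davenport--Lewis} \cite{dl}. A diagonal $m$-ic form in $m^2+1$ variables over $\Q_p$ has a non-trivial zero. By solving one equation at a time in disjoint blocks of variables, it follows that $D$ such forms in $(m^2+1)^D$ variables have a common non-trivial zero.

\item \emph{Weyl and Hua} \cite[Lemma 2.4 and Theorem 7.1]{va}. Let $h$ be a real polynomial of degree at most $m$ whose coefficient of $t^m$ is within $b^{-2}$ of a reduced fraction with denominator $b$. The sum of $e(h(t))$ over an interval of length at most $P$ is $\ll_{m,\varepsilon}P^{1+\varepsilon}(b^{-1}+P^{-1}+bP^{-m})^{2^{1-m}}$. If $h\in\Z[t]$ has degree at most $m$ and its non-constant coefficients are jointly coprime to $b$, then $\sum_{t\bmod b}e(h(t)/b)\ll_{m,\varepsilon}b^{1-1/m+\varepsilon}$.

\item \emph{Reduced bases} \cite{ca}. Every lattice in $\R^d$ has a basis $e_1,\dots,e_d$ such that $\|\sum t_se_s\|\asymp_d\max_s|t_s|\,\|e_s\|$ for all real $t_s$.
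\end{itemize}

\begin{note}
Implied constants depend only on $m$ and $d$ unless stated otherwise. All norms of vectors are maximum norms.
\end{note}

\section{Length and robust elements}\label{S3}

We begin with three lemmas on the length.

\begin{lemma}\label{lem:norm}
Every $\alpha\in\co^+$ satisfies $\N(\alpha)<(\ell(\alpha)+1)^d\Delta_K$.
\end{lemma}

\begin{proof}
Suppose that $\N(\alpha)\geq\lambda^d\Delta_K$ for a positive integer $\lambda$. The box $|\sigma_j(x)|\leq(\sigma_j(\alpha)/\lambda)^{1/2}$ has volume at least $2^d\Delta_K^{1/2}$. By Minkowski's theorem it contains a non-zero $x\in\co$. Then $\lambda x^2\preceq\alpha$, so $\ell(\alpha)\geq\lambda$.
\end{proof}

\begin{lemma}\label{lem:dec}
Every $\alpha\in\co^+$ can be written as $\sum_{s=1}^r\mu_s\beta_s$, where $r\leq2^d$, the $\beta_s$ are indecomposable, and the $\mu_s$ are positive integers with sum $\ell(\alpha)$. For all integers $0\leq c_s\leq\mu_s$ we then have $\ell(\sum c_s\beta_s)=\sum c_s$.
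\end{lemma}

\begin{proof}
Among the decompositions of $\alpha$ into $\ell(\alpha)$ terms, take one that minimizes the sum of the traces of the squares of the terms. If two distinct terms were congruent modulo $2\co$, replacing both by their mean would decrease this sum. Hence there are at most $2^d$ distinct terms. The other assertions follow from the maximality of the number of terms.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\gamma,a\in\co^+$.
\begin{enumerate}
\item $B(c\gamma)\ll c^dB(\gamma)$ for all integers $c\geq1$.
\item Every $\delta\in\co^+$ satisfies $\max_j\sigma_j(\delta/\gamma)>1/(\ell(\gamma)+1)$.
\item There are $O(\ell(\gamma)^d)$ elements $y\in\co$ with $ay^m\preceq2\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the box $|x|\preceq c\gamma$ into $(2c)^d$ boxes with sides $\sigma_j(\gamma)$. Taking differences shows that each contains at most $B(\gamma)$ points of $\co$. If (2) failed, we would have $(\ell(\gamma)+1)\delta\preceq\gamma$, which is impossible. In (3), the points $(\sigma_j(a/\gamma)^{1/m}\sigma_j(y))_j$ lie in $[-2,2]^d$. By (2) applied to $a(y-y')^m$, their mutual distances exceed $(\ell(\gamma)+1)^{-1/m}$.
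\end{proof}

Next we show that a representation never needs many variables.

\begin{lemma}\label{lem:support}
If $Q_I$ represents $\gamma\in\co^+$, then it does so with support of size $O((\log B(\gamma))^2)$.
\end{lemma}

\begin{proof}
Take a representation whose support has the least possible size $n$, and put $t=\lceil\log B(\gamma)\rceil$. Suppose that $n>2^met^2$. Then $\binom nt\geq(n/t)^t>B(\gamma)\,t!\,2^{mt}$. So there are more than $t!\,2^{mt}$ subsets of the support, each of size $t$, over which the terms $a_ix_i^m$ have the same sum. The sunflower lemma gives $2^m$ non-empty petals with equal sums. We double the $x_i$ in one petal and set those in the other petals equal to zero. This gives a representation with smaller support, a contradiction.
\end{proof}

\begin{definition}
Put $w=2^{d+1}d$, and let $k\geq2$. An element of $\co^+$ is \emph{$k$-robust} if it has $k$ representations by $Q$ whose supports are pairwise disjoint and of size at most $w$. An element $\alpha\in\co_0^+$ is \emph{$k$-reduced} if there is no $k$-robust $\pi\preceq\alpha$.
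\end{definition}

\begin{lemma}\label{lem:lp}
Every $\alpha\in\co^+$ can be written as $\alpha'+\sum_{s=1}^rn_s\pi_s$, where $0\leq r\leq2d$, the $n_s$ are positive integers, the $\pi_s$ are $k$-robust, and $\alpha'$ is $k$-reduced.
\end{lemma}

\begin{proof}
Let $\pi$ run over the finitely many $k$-robust elements below $\alpha$. Maximize $\sum t_\pi$ over real $t_\pi\geq0$, subject to the $d$ constraints $\sum t_\pi\sigma_j(\pi)\leq\sigma_j(\alpha)$. The maximum is attained at a vertex, where at most $d$ of the $t_\pi$ are non-zero. Put $\alpha_1=\alpha-\sum\lfloor t_\pi\rfloor\pi\in\co_0^+$. Since $\sum\lfloor t_\pi\rfloor+d>\sum t_\pi$, no sum of $d$ robust elements lies below $\alpha_1$. So we reach a $k$-reduced element after subtracting fewer than $d$ further robust elements.
\end{proof}

\begin{proposition}\label{prop:few}
Assume that $Q$ represents all indecomposables. Let $\alpha'$ be $k$-reduced, and let $\gamma\in\co^+$ satisfy $2w\gamma\preceq\alpha'$. Then for every $\lambda\geq1$,
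\[
\#\{\delta\in\co_0^+\mid\delta\preceq2\gamma,\ \ell(\delta)\leq\lambda\}\ll\bigl(k\lambda\,\ell(\gamma)^d\bigr)^{2^d}B(\gamma)^{1/(2d)}.
\]
In particular, $B(\gamma)\leq(k\,\ell(2\gamma))^{O(1)}$.
\end{proposition}

\begin{proof}
Suppose that exactly $n$ variables have a non-zero value below $2\gamma$, and choose one such value for each. Sums of $w$ of these values lie below $2w\gamma$, so there are $O(B(\gamma))$ possible sums. If more than $w!\,(k-1)^w$ sets of $w$ variables gave the same sum, then the common sum of the petals of a sunflower would be a $k$-robust element below $\alpha'$. Hence $\binom nw\ll k^wB(\gamma)$, and so $n\ll kB(\gamma)^{1/w}$.

Each indecomposable is a value of a single variable. By Lemma \ref{lem:count}(3), there are therefore $O(kB(\gamma)^{1/w}\ell(\gamma)^d)$ indecomposables below $2\gamma$. The first claim now follows from Lemma \ref{lem:dec}, as $2^d/w=1/(2d)$. For the second, take $\lambda=\ell(2\gamma)$. The left-hand side then counts the elements $\gamma+x$ with $|x|\preceq\gamma$, so it equals $B(\gamma)$.
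\end{proof}

\section{A local--global principle with polynomial bounds}\label{S4}

This section concerns forms over $\Z$. We show that large multiples of a suitable vector can be added to \emph{any} value of an orthogonal sum of many forms. Later it will be essential that the bounds are polynomial.

\begin{proposition}\label{prop:absorb}
For every $D\geq1$ there is $n_0=n_0(m,D)$ such that the following holds. Let $H\geq2$. For $1\leq i\leq n$, let $f_i:\Z^{r_i}\to\Z^D$ be a $D$-tuple of $m$-ic forms in $r_i\leq d$ variables, with integer coefficients bounded by $H$. Assume that the vectors $\delta_i=f_i(1,0,\dots,0)$ include $n_0$ bases of $\Q^D$ with disjoint index sets. Put
\[
f(x_1,\dots,x_n)=\sum_{i=1}^nf_i(x_i),\qquad\pi=\sum_{i=1}^nc_i\delta_i,
\]
where the $c_i$ are integers with $1\leq c_i\leq H$.

Then there is a positive integer $q\leq H^{C_1}$ such that $f(y)+qN\pi$ is represented by $f$ over $\Z$ for every integer vector $y$ and every integer $N\geq(H+\|y\|)^{C_1}$. Here $C_1$ depends only on $m,d,D,n$.
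\end{proposition}

We first need a local lemma. For a prime $p$ we put $\kappa=2v_p(m)+1$. By Hensel's lemma, every element of $1+p^\kappa\Z_p$ is the $m$th power of a unit.

\begin{lemma}\label{lem:local}
There is $s_0=s_0(m,D)$ such that for every prime $p$ and all $v_1,\dots,v_n\in\Z_p^D$ we have $\sum v_i=\sum t_i^mv_i$ for some $t_i\in\Z_p$, at most $s_0$ of which are non-zero.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\Z_p$-span of the $v_i$, and let $I_0$ index a basis of $\Lambda$ chosen among them. For $l\geq1$, let $A_l$ be the subgroup of $\Lambda/p^\kappa\Lambda$ generated by the $v_i$ with $i\notin I_0\cup\dots\cup I_{l-1}$. Choose a set $I_l$ of at most $D$ of these indices whose vectors generate $A_l$. Both choices are possible by Nakayama's lemma.

Put $L=2m^{3D}$. The chain $A_1\supseteq A_2\supseteq\cdots$ has at most $\kappa D+1\leq2mD+1$ distinct terms. So among its first $(2mD+1)L$ terms there are $L$ consecutive ones equal to the same group $A$. For each of these $l$, the set
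\[
X_l=\Bigl\{\sum_{i\in I_l}t_i^mv_i\Bigm| t_i\in\Z_p\Bigr\}\subseteq A
\]
contains $0$ and generates $A$. The $m$th powers have density at least $m^{-3}$ in $\Z/p^\kappa\Z$, so $|X_l|\geq m^{-3D}|A|$. If the stabilizer $P$ of $\sum X_l$ were a proper subgroup, then $|X_l+P|\geq2|P|$ for all $l$, and Kneser's theorem would give $|\sum X_l|>\frac12\sum|X_l|\geq|A|$. Hence $\sum X_l=A$.

Put $t_i=1$ on $I_0$ and on the sets $I_l$ preceding our $L$ sets. The sum of all the other $v_i$ lies in $A$ modulo $p^\kappa\Lambda$, so it can be matched modulo $p^\kappa\Lambda$ using only our $L$ sets. The remaining error is removed by changing the $t_i^m$ with $i\in I_0$ within $1+p^\kappa\Z_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
In this proof, implied constants may also depend on $D$ and $n$. We take $n_0$, and then $p_0$, large in terms of $m$ and $D$. Let $\cD$ be the product of $m^Dp_0!$ and the absolute values of all non-zero $D\times D$ minors of $(\delta_1,\dots,\delta_n)$. Put
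\[
q=\cD^3\leq H^{O(1)},\qquad\nu=f(y)+qN\pi,\qquad Y=H+\|y\|,\qquad P=(qN)^{1/m}.
\]
We may assume that $P$ exceeds any fixed power of $Y$.

\emph{Step 1: local solutions.} Let $p\mid\cD$. By Lemma \ref{lem:local} with $v_i=f_i(y_i)$, we can represent $f(y)$ over $\Z_p$ using at most $s_0$ indices. We now select $i_1,\dots,i_D$ successively. At step $j$, take $(m^2+1)^D$ unused indices $i$ for which $\delta_i$ is outside the span of $\delta_{i_1},\dots,\delta_{i_{j-1}}$. This is possible because each untouched basis supplies one. By the theorem of Davenport--Lewis, $\sum t_i^m\delta_i=0$ has a primitive solution over $\Z_p$ in these indices. Let $i_j$ be an index for which $t_{i_j}$ is a unit.

Together these solutions represent $0$, with $x_i=(t_i,0,\dots,0)$. The vector $qN\pi$ lies in $p^\kappa\sum_j\Z_p\delta_{i_j}$, so we can represent it instead of $0$ by changing the $t_{i_j}$ to other units. We obtain a solution of $f(x)=\nu$ over $\Z_p$. At this solution, the Jacobian minor with respect to the first coordinates of $x_{i_1},\dots,x_{i_D}$ has valuation at most $v_p(\cD)$.

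Fix all coordinates of each $x_i$ except the first to be integers in $[0,q)$ that agree with these local solutions modulo $p^{3v_p(\cD)}$, for all $p\mid\cD$. Then $f_i$ becomes a vector $g_i(t)$ of polynomials in one variable, with coefficients bounded by $H^{O(1)}$, in which the coefficient of $t^m$ is $\delta_i$. It remains to solve
\begin{equation}\label{eq:g}
\sum_{i=1}^ng_i(t_i)=\nu.
\end{equation}
For $p\mid\cD$, this system has a solution modulo $p^{3v_p(\cD)}$ with a Jacobian minor of valuation at most $v_p(\cD)$. By Hensel's lemma, its $p$-adic density satisfies
\begin{equation}\label{eq:bad}
\mathfrak S_p\geq p^{-3nv_p(\cD)}\qquad(p\mid\cD).
\end{equation}

\emph{Step 2: minor arcs.} Let $J_i=[(c_i-\frac12)^{1/m},(c_i+\frac12)^{1/m}]$, an interval of length at most $1$, and let $h_i(\theta)=\sum_{t\in PJ_i}e(\theta\cdot g_i(t))$. The number of solutions of \eqref{eq:g} with $t_i\in PJ_i$ is
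\[
\mathcal N=\int_{(\R/\Z)^D}\prod_ih_i(\theta)\,e(-\theta\cdot\nu)\,d\theta.
\]
Put $R=P^{1/(2D+4)}$ and define $\xi$ by $R=P^{(D+1)\xi}$. The major arcs consist of the points $a/b+\beta$ with $a\in\Z^D$, $1\leq b\leq R$, $\gcd(a,b)=1$ and $\|\beta\|\leq RP^{-m}$.

By Dirichlet's approximation theorem and Weyl's inequality, either $h_i(\theta)\ll P^{1-\xi/2^m}$, or $b_i\theta\cdot\delta_i$ is within $P^{\xi-m}$ of an integer for some positive integer $b_i\leq P^\xi$. Suppose that the latter holds for all $i$ in a basis, of determinant $\Delta_0$. Then $\Delta_0(\prod b_i)\theta$ is within $H^{O(1)}P^{D\xi-m}$ of $\Z^D$, so $\theta$ lies on a major arc. On the minor arcs, each of the $n_0$ bases therefore saves a factor $P^{\xi/2^m}$. For large $n_0$, the minor arcs contribute $O(P^{n-mD-1})$.

\emph{Step 3: major arcs.} Put
\[
S_i(a/b)=\frac1b\sum_{t\bmod b}e\Bigl(\frac{a\cdot g_i(t)}b\Bigr),\qquad I_i(\gamma)=\int_{J_i}e(t^m\gamma\cdot\delta_i)\,dt.
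\]
Splitting $t$ into residue classes modulo $b$ gives, on the major arcs,
\[
h_i(a/b+\beta)=P\,S_i(a/b)\,I_i(P^m\beta)+O(H^{O(1)}R^2).
\]
Moreover $\beta\cdot\nu=P^m\beta\cdot\pi+O(Y^{O(1)}RP^{-m})$, and the major arcs have total measure $O(R^{2D+1}P^{-mD})$.

Consider a basis of determinant $\Delta_0$. The product of $\Delta_0$ and the denominators of the $D$ numbers $a\cdot\delta_i/b$ is divisible by $b$. So one of these denominators is at least $(b/\gcd(b,\cD))^{1/D}$. Similarly, some $i$ in the basis has $|\gamma\cdot\delta_i|\geq H^{-O(1)}\|\gamma\|$. We apply Hua's bound and the estimate $I_i(\gamma)\ll|\gamma\cdot\delta_i|^{-1}$ to one index from each basis, and obtain
\[
\prod_iS_i(a/b)\ll_{m,D}\Bigl(\frac{\gcd(b,\cD)}b\Bigr)^{D+2},\qquad\prod_iI_i(\gamma)\ll\frac{H^{O(1)}}{(1+\|\gamma\|)^{D+1}}.
\]
These bounds allow us to complete the singular series and the singular integral:
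\[
\mathcal N=P^{n-mD}\Bigl(\mathfrak J\prod_p\mathfrak S_p+O(Y^{O(1)}R^{-1})\Bigr),\qquad\mathfrak J=\int_{\R^D}\prod_iI_i(\gamma)\,e(-\gamma\cdot\pi)\,d\gamma.
\]

For $p\nmid\cD$ we have $\mathfrak S_p=1+O_{m,D}(p^{-2})$, so the product of these factors is at least $\frac12$ when $p_0$ is large. With \eqref{eq:bad}, this gives $\prod_p\mathfrak S_p\geq H^{-O(1)}$. By Fourier inversion, $\mathfrak J$ is the density at $\pi$ of the image, under $u\mapsto\sum u_i\delta_i$, of the measure $\prod m^{-1}u_i^{1/m-1}du_i$ on the cube $|u_i-c_i|\leq\frac12$. The center of the cube maps to $\pi$. If we solve for the $u_i$ of one basis, they stay in the cube as long as the other $u_i$ are within $H^{-O(1)}$ of $c_i$. Hence $\mathfrak J\geq H^{-O(1)}$, and $\mathcal N>0$ when $C_1$ is large enough.
\end{proof}

\section{Passing to a limit}\label{S5}

From now on, suppose that Theorem \ref{main} fails for some $m$ and $d$. For every $n$ there are then a field $K_n$, a form $Q_n$ representing all elements of length at most $n$, and a totally positive integer $\alpha_n$ that has no representation with support of size at most $n$. Let $K,Q,\alpha$ be their ultraproducts along a non-principal ultrafilter. Let $n_\infty\in\st\Z$ be the infinite integer given by the sequence $(n)$.

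We use the usual language of nonstandard analysis \cite{go}. The results of the preceding sections hold for internal objects by transfer, with the same constants. The word \emph{finite} always has its standard meaning. In particular, $Q$ may have infinitely many variables.

\subsection{Moderate numbers}

Let $F$ be the field of elements of $K$ that are algebraic over $\Q$. It is a totally real number field of degree at most $d$, and its $\st\Q$-span $\st F$ is an internal subfield of $K$. The following internal conditions hold for every standard positive integer $k$:
\begin{equation}\label{eq:k}
\parbox{0.8\textwidth}{$e^k\leq n_\infty$, and $\st F$ contains every root in $K$ of every non-zero polynomial over $\st\Z$ of degree at most $d$ with coefficients bounded by $e^k$.}
\end{equation}
By overspill they hold for some infinite $k$, which we fix. Put
\[
T=\exp(k^{1/4}).
\]

We call $x\in\st\R$ \emph{moderate} if $|x|\leq T^c$ for every standard $c>0$, and \emph{negligible} if $|x|\leq T^{-c}$ for some standard $c>0$. Note that $k$ is moderate, and that $Q$ represents every element of moderate length. The moderate numbers form a ring whose maximal ideal consists of the negligible numbers. The quotient is an ordered field $\R_T$, Robinson's field of asymptotic numbers \cite{lr}. The ring $\Z_T$ of moderate integers embeds into $\R_T$, and its field of fractions $\Q_T$ is dense in $\R_T$.

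By Lemma \ref{lem:lp}, we can write
\begin{equation}\label{eq:alpha}
\alpha=\alpha'+\sum_sn_s\pi_s
\end{equation}
with at most $2d$ elements $\pi_s$, all $k$-robust, and with $\alpha'$ being $k$-reduced. Our goal is to represent $\alpha'$ with support of size $O(\sqrt k)$.

Write $\alpha'=\sum\mu_s\beta_s$ as in Lemma \ref{lem:dec}, the sum being empty if $\alpha'=0$. Let $J$ be the set of those $s$ for which $\mu_s$ is not moderate, and put
\[
\rho=\sum_{s\notin J}\mu_s\beta_s,\qquad\beta=\sum_{s\in J}\beta_s.
\]
We define
\begin{align*}
\cA&=\{\gamma\in\co_0^+\mid\gamma\preceq\rho+H\beta\text{ for some positive }H\in\Z_T\},\\
\cS&=\{\gamma\in\co_0^+\mid R\gamma\in\cA\text{ for all positive }R\in\Z_T\}.
\end{align*}
Both sets are closed under passing to smaller elements of $\co_0^+$, and $\beta_s\in\cS$ for $s\in J$. An element of $\co^+_0$ that lies below the mean of two elements of $\cA$ belongs to $\cA$. Hence $\cS$ is closed under addition.

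\begin{lemma}\label{lem:A}
\begin{enumerate}
\item Every $\gamma\in\cA$ has moderate length and satisfies $\gamma\preceq\alpha'$.
\item If $\gamma\in\co^+$ and $2w\gamma\in\cA$, then $B(\gamma)$ is moderate.
\item Every $\gamma\in\cA$ has a representation with support of size $O(\sqrt k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the last assertion of Lemma \ref{lem:dec}, since $H\leq\mu_s$ for moderate $H$ and $s\in J$. Part (2) then follows from Proposition \ref{prop:few}.

For (3), start from any representation of $\gamma$; one exists by (1). Call an element $\delta$ large if $4w\delta\not\preceq\gamma$. A decomposition of $\gamma$ has at most $4wd$ large terms. Set aside the large terms $a_ix_i^m$. Collect the others into groups, closing each group as soon as its sum becomes large. There are at most $4wd+1$ groups, and the sum $\gamma'$ of each satisfies $2w\gamma'\preceq\gamma$. So $B(\gamma')\leq T$ by (2). By Lemma \ref{lem:support}, $O((\log T)^2)=O(\sqrt k)$ variables of the group suffice to represent $\gamma'$.
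\end{proof}

\subsection{The lattices attached to a small element}

For $0\neq\eta\in\cS$ and a variable $i$, put
\[
G=G(\eta)=\{v\in\co\mid|v|\preceq H\eta\text{ for some }H\in\Z_T\},\qquad M_i=M_i(\eta)=\{y\in\co\mid a_iy^m\in G\}.
\]
These are modules over both $\Z_T$ and $\co_F$, and $G\cap\co^+\subseteq\cS$. We map them to $\R_T^d$ by
\[
v\mapsto\bar v=\bigl(\sigma_j(v/\eta)\bigr)_j,\qquad y\mapsto\tilde y=\bigl(\sigma_j(a_i/\eta)^{1/m}\sigma_j(y)\bigr)_j,
\]
where the coordinates are taken modulo negligible numbers.

\begin{lemma}\label{lem:basis}
The $\Z_T$-modules $G$ and $M_i$ are free of rank at most $d$. They have bases whose images in $\R_T^d$ are linearly independent.
\end{lemma}

\begin{proof}
Before reduction, each of the two formulas embeds $\co$ as an internal lattice in $\st\R^d$. Non-zero vectors have norm at least $1/B(\eta)$ in the first lattice. In the second they have norm at least $(\ell(\eta)+1)^{-1/m}$, by Lemma \ref{lem:count}(2). By Lemma \ref{lem:A}, these bounds are not negligible. Take a reduced basis and keep its vectors of moderate norm. Both claims follow from $\|\sum t_se_s\|\asymp\max|t_s|\,\|e_s\|$.
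\end{proof}

Put $V=\Q_TG\subseteq K$. By the lemma, we may identify the $\R_T$-span $\bar V$ of the image of $G$ with $V\otimes\R_T$, and the span $\tilde M_i$ of the image of $M_i$ with $M_i\otimes\R_T$. Linear independence of vectors in $V$ means the same over $\Q_T$, $\R_T$ and $\st\Q$, because it is tested by determinants. We multiply vectors in $\R_T^d$ coordinatewise. For $y_1,\dots,y_m\in M_i$, the element $a_iy_1\cdots y_m$ lies in $G$ and has image $\tilde y_1\cdots\tilde y_m$. Hence any product of $m$ vectors of $\tilde M_i$ lies in $\bar V$.

Reduction modulo negligible numbers could in principle hide a negative conjugate. The next proposition, which is the key step, shows that it does not.

\begin{proposition}\label{prop:pos}
Let $0\neq\eta\in\cS$ and $x\in G(\eta)$. If all coordinates of $\bar x$ are non-negative, then $x\in\co_0^+$.
\end{proposition}

\begin{proof}
Suppose that $x\notin\co_0^+$. Choose a positive $H\in\Z_T$ with $|x|\preceq H\eta$, let $R\in\Z_T$ be positive, and put
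\[
X=\{b\in\co^+\mid b\preceq(1+RH)\eta\text{ and }\bar b_j\neq0\text{ for all }j\}.
\]
This set is internal. Indeed, the condition $\bar v_j=0$ defines a $\Q_T$-subspace of $V$, and $b\in G$ lies in it if and only if $b$ lies in the $\st\Q$-span of a finite basis of it.

Let $b_0$ be a $\preceq$-minimal element of $X$ below $\eta$. For $0\leq t<R$, let $b_{t+1}$ be a minimal element of $X$ below $b_t+x$. This internal recursion is well defined: we have $b_t\preceq\eta+tx$, and the coordinates of $\bar b_t+\bar x$ are positive, so $b_t+x\in X$. For $t<t'$ we have $b_{t'}\preceq b_t+(t'-t)x$. Since $x\notin\co_0^+$, the $b_t$ are pairwise distinct.

Each $b_t$ has length at most $d$. Otherwise, write it as a sum of $d+1$ elements of $\co^+$, and for each $j$ mark a summand whose $j$th coordinate is not negligible. Dropping an unmarked summand contradicts the minimality of $b_t$.

The numbers $\sigma_j(b_t/\eta)$ lie in $[T^{-1},T]$, which is covered by fewer than $k$ dyadic intervals. So there is one of the $b_t$, say $b$, such that at least $R/k^d$ of the $b_t$ lie below $2b$. As $b\in\cS$, we can apply Proposition \ref{prop:few} with $\gamma=b$ and $\lambda=d$. Together with Lemma \ref{lem:count}(1), it gives
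\[
R/k^d\ll k^{2^d}B(b)^{1/(2d)}\ll k^{2^d}(RH)^{1/2}B(\eta)^{1/(2d)}.
\]
Since $k$, $H$ and $B(\eta)$ are moderate, this fails for a sufficiently large moderate $R$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $0\neq\eta\in\cS$, and let $i$ be a variable with $M_i(\eta)\neq0$. If $y\in\co$ and $a_iy^m\in\cA$, then $y\in M_i(\eta)$.
\end{corollary}

\begin{proof}
Take $0\neq x\in M_i(\eta)$ and put
\[
\delta=a_ix^m\in\cS,\qquad v=a_ix^{m-1}y,\qquad\delta'=a_ix^{m-2}y^2\in\co_0^+.
\]
For every positive $R\in\Z_T$ we have
\[
2R\delta'\preceq a_iy^m+4R^2\delta.
\]
Indeed, the second term suffices at the embeddings where $y^2\leq2Rx^2$. At the other embeddings the first term suffices, because $m\geq4$. Both terms lie in $\cA$, so $\delta'\in\cS$.

We now work in $G(\delta+\delta')$. Since $v^2=\delta\delta'$, this module contains $v$, and $\bar v_j=0$ whenever $\bar\delta_j=0$. So there is $H\in\Z_T$ such that both vectors $H\bar\delta\pm\bar v$ have non-negative coordinates. Proposition \ref{prop:pos} gives $|v|\preceq H\delta$. This means that $|\sigma_j(y)|\leq H|\sigma_j(x)|$ for all $j$, so $y\in M_i(\eta)$.
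\end{proof}

\section{Extreme rays}\label{S6}

Fix $0\neq\eta\in\cS$, and keep the notation of the previous section. Let $\mathcal K$ be the cone of vectors in $\bar V$ with non-negative coordinates. It is a pointed polyhedral cone over the ordered field $\R_T$, so it is generated by finitely many extreme rays. It contains $\bar\eta=(1,\dots,1)$.

Let $u$ span an extreme ray and have coordinate sum $1$, and let $Z=\{j\mid u_j=0\}$. By extremality, every vector of $\bar V$ that vanishes on $Z$ is a multiple of $u$. Put
\[
\tau(v)=\sum_{j=1}^d\sigma_j(v/\eta),\qquad\tau_Z(v)=\sum_{j\in Z}\sigma_j(v/\eta).
\]
For a positive $H\in\Z_T$, we say that $\delta\in G\cap\co^+$ is \emph{$H$-close} to $u$ if $\tau_Z(\delta)\leq\tau(\delta)/H$. A vector of $\bar V$ is a linear function of its coordinates in $Z$ and its coordinate sum. Hence, by taking $H$ large, we can make $\bar\delta/\tau(\delta)$ as near to $u$ in $\R_T^d$ as we wish, for all $H$-close $\delta$.

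\begin{definition}
We call $u$ \emph{abundant} if, for every $H$, infinitely many variables have a value that is $H$-close to $u$.

A \emph{line} is a set $U=\st F\delta$ with $\delta\in\co^+$. It is \emph{complete} if there is a finite set $E_U$ of variables such that
\begin{enumerate}
\item[(a)] every $i\in E_U$ has a non-zero value in $\cA$, and all its values in $\cA$ lie in $U$;
\item[(b)] $Q_{E_U}$ represents every element of $U\cap\co^+$.
\end{enumerate}
\end{definition}

We fix such a set $E_U$ for each complete line. By (a), the sets belonging to distinct lines are disjoint.

\begin{proposition}\label{prop:line}
If $u$ is not abundant, then there is a complete line that contains an element $H$-close to $u$ for every $H$.
\end{proposition}

\begin{proof}
Choose $H_0$ so that only finitely many variables have an $H_0$-close value. Let $E$ be the set of those among them for which $\tilde M_i$ contains a non-zero vector vanishing on $Z$. For each of the remaining ones, projection to the coordinates in $Z$ is injective on $\tilde M_i$. So there is $c\in\R_T$ with $\sum_jz_j^m\leq c\sum_{j\in Z}z_j^m$ for all $z\in\tilde M_i$. After increasing $H_0$, we may therefore assume that only variables in $E$ have $H_0$-close values.

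The set $E$ is not empty. Indeed, as $\Q_T$ is dense in $\R_T$, there is an $H_0$-close element of $G\cap\co^+$. It is represented by $Q$, and one of the non-zero terms of a representation must be $H_0$-close.

\emph{Step 1: each $M_i$ with $i\in E$ has rank one over $\st F$.} Let $0\neq z\in\tilde M_i$ vanish on $Z$. Then $z^m$ is a positive multiple of $u$. For $y\in\tilde M_i$, the vector $z^{m-1}y\in\bar V$ also vanishes on $Z$. So $z^{m-1}y=\lambda(y)z^m$ for a linear form $\lambda$ with $\lambda(z)=1$, and hence $zy=\lambda(y)z^2$. The endomorphism $\Phi_0(y)=\lambda(y)z$ of $\tilde M_i$ has rank one and satisfies $\Phi_0(y)y'=y\Phi_0(y')$.

Fix $0\neq x\in M_i$. For an endomorphism $\Phi$ of $\Q_TM_i$, consider the equations
\[
a_ix^{m-2}\bigl(\Phi(y)y'-y\Phi(y')\bigr)=0\quad\text{in }V,
\]
where $y,y'$ run over a basis of $M_i$. This is a homogeneous linear system over $\Q_T$ in the entries of $\Phi$. Since $K$ is a field, its solutions over $\Q_T$ are the multiplications by the elements of the field
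\[
A=\{\theta\in K\mid\theta\,\Q_TM_i\subseteq\Q_TM_i\}.
\]
As $\Phi_0$ is a solution over $\R_T$, it lies in $A\otimes\R_T$. The rank of any element of $A\otimes\R_T$ acting on $\tilde M_i$ is divisible by $\dim_A\Q_TM_i$. Thus $\Q_TM_i=Ax$. Each $\theta\in A$ is a root of its characteristic polynomial, which has degree at most $d$ and coefficients in $\Q_T$. By \eqref{eq:k} we get $A\subseteq\st F$, and so $M_i\subseteq\st Fx$.

\emph{Step 2: the line.} Put $\delta=a_ix^m$ and $U=\st F\delta$. Then $U\cap V=\Q_TF\delta$, and by Step 1 the $\R_T$-span of this space contains $z^m$, and hence $u$. If $\delta'$ is obtained in the same way from another variable of $E$, then the spans of $\Q_TF\delta$ and $\Q_TF\delta'$ share the vector $u$. So these two $\Q_T$-spaces meet non-trivially, and $\st F\delta'=U$. In view of Corollary \ref{cor:rigid}, condition (a) holds with $E_U=E$.

\emph{Step 3: $Q_E$ represents $U\cap G\cap\co^+$.} For a real embedding $\sigma$ of $F$, let $1_\sigma$ be the indicator vector of $\{j\mid\sigma_j|_F=\sigma\}$. These vectors are the primitive idempotents of $F\otimes\R_T$, so multiplication by them preserves $\bar V$ and $\mathcal K$. Since $u$ is extreme, $u=1_\sigma u$ for a single $\sigma$. The span of $U\cap V$ is $\sum_{\sigma'}\R_T1_{\sigma'}\bar\delta$, so $1_\sigma\bar\delta$ is a non-zero multiple of $u$.

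Let $\gamma\in U\cap G\cap\co^+$ and $H\geq H_0$. By the above, $1_\sigma\bar\gamma$ vanishes on $Z$. Choose a unit $\varepsilon$ of $F$ with $|\sigma'(\varepsilon)|<1$ for all $\sigma'\neq\sigma$, taking $\varepsilon=1$ if $F=\Q$. Put $s=\lceil\log H'\rceil$ for a large moderate $H'$. The conjugates of $\varepsilon^s$ are moderate, so $\varepsilon^{ms}\gamma\in G$, and its image still vanishes at those $j\in Z$ that lie above $\sigma$. Its coordinates above the other embeddings become as small as we wish. So for large $H'$,
\[
\tau_Z(\varepsilon^{ms}\gamma)\leq\frac1{H(\ell(\eta)+1)}.
\]
By Lemma \ref{lem:count}(2), every element of $\co^+$ below $\varepsilon^{ms}\gamma$ is then $H$-close to $u$. In particular, $U$ contains an $H$-close element. Moreover, $\varepsilon^{ms}\gamma$ is represented by $Q$, and only variables of $E$ can occur. Hence $Q_E$ represents $\gamma$.

\emph{Step 4: $Q_E$ represents $U\cap\co^+$.} The set $\delta^{-1}(U\cap\co)$ is an internal fractional ideal of $\st F$ containing $1$. As the narrow class group of $F$ is finite, this ideal equals $b^{-1}\,\st\mathfrak b$ for an ideal $\mathfrak b$ of $\co_F$ and a totally positive $b\in\st\mathfrak b$. After multiplying $b$ by a totally positive unit, we may assume that its conjugates exceed a standard positive constant. Put $\delta_0=\delta/b$. Then $U\cap\co=\delta_0\,\st\mathfrak b$ and $\delta_0\mathfrak b\subseteq G$.

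Let $c\in\mathfrak b$ be totally positive. By Step 3, $\delta_0c$ is a sum of values of variables in $E$. By (a), each of these values is $\delta_0c'$ with $c'\in\st\mathfrak b$ and $0\preceq c'\preceq c$. As $c$ is standard, $c'\in\mathfrak b$. For each $i\in E$ that has a non-zero value in $\delta_0\mathfrak b$, fix one, say $a_ix_i^m=\delta_0b_i$. If also $a_iy^m\in\delta_0\mathfrak b$, then $(y/x_i)^m\in F$, so $y/x_i\in F$ by the definition of $F$. The $\co_F$-module $\mathfrak a_i=\{t\in F\mid tx_i\in\co\}$ is a fractional ideal, because $b_it^m\in\mathfrak b$ for all its elements $t$.

We have shown that every totally positive element of $\mathfrak b$ equals $\sum b_it_i^m$ for some $t_i\in\mathfrak a_i$. This is a statement about finitely many standard objects, so it also holds for $\st\mathfrak b$ and the $\st\mathfrak a_i$. Since $\st\mathfrak a_ix_i\subseteq\co$, condition (b) follows.
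\end{proof}

The abundant rays are handled by Proposition \ref{prop:absorb}. The next proposition combines the two cases.

\begin{proposition}\label{prop:split}
There is a finite set $\mathcal L(\eta)$ of complete lines with the following property. For every finite set $E_0$ of variables, there are a finite set $I$ of variables disjoint from $E_0$, a positive $q\in\Z_T$, and a decomposition
\[
q\eta=\pi+\sum_{U\in\mathcal L(\eta)}e_U,\qquad\pi\in\co_0^+,\quad e_U\in U\cap\co_0^+,
\]
such that $Q_I$ represents $Q_I(y)+N\pi$ whenever $y\in\co^I$, $Q_I(y)\in\cA$, and $N\in\st\Z$ is positive and not moderate.
\end{proposition}

\begin{proof}
For each extreme ray that is not abundant, take a line as in Proposition \ref{prop:line}. Let $\mathcal L(\eta)$ be the set of these lines. For each $U\in\mathcal L(\eta)$ we have $U\cap V=\Q_TF\delta$ with $\delta\in G\cap\co^+$, so we can choose a basis of $U\cap V$ in $G\cap\co^+$.

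Consider the subspaces of $V$ that contain $\{a_iy^m\mid y\in M_i\}$ for all but finitely many $i$. They are closed under intersection, so there is a smallest one, $W$. Put $D=\dim W$, and add the finitely many exceptional variables to $E_0$. By minimality, for each proper subspace of $W$ there are infinitely many variables with a value in $W\cap G$ outside that subspace. If $D>0$, we can therefore choose $n_0(m,D)$ bases of $W$ consisting of values in $G$ of distinct variables outside $E_0$. If $D=0$, then no ray is abundant, and we will get $I=\emptyset$ and $\pi=0$.

Let $p$ be the sum of all the basis vectors chosen so far. For a small positive $\varepsilon\in\R_T$ we have $\bar\eta-\varepsilon\bar p\in\mathcal K$. So
\[
\bar\eta=\varepsilon\bar p+\sum_u\lambda_uu,
\]
where $\lambda_u>0$ and $u$ runs over some of the normalized extreme vectors. We replace each $u$ by $\bar\delta_u/\tau(\delta_u)$, where $\delta_u$ is $H$-close to $u$. If $u$ is abundant, we take for $\delta_u$ a value of a new variable outside $E_0$, so that $\delta_u\in W$. Otherwise we take $\delta_u$ on the line $U$ attached to $u$.

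Since such choices exist for every $H$, the vector $u$ itself lies in $W\otimes\R_T$ or in $(U\cap V)\otimes\R_T$, respectively. So does the error made in the replacement. For large $H$, we can compensate for these errors by changing the coefficients $\varepsilon$ of the basis vectors, while keeping them positive. Thus $\bar\eta$ is a combination of the images of the chosen vectors with positive coefficients in $\R_T$. These coefficients solve a linear system over $\Q_T$, so by density they can be taken positive and in $\Q_T$. Clearing denominators gives
\begin{equation}\label{eq:q1}
q_1\eta=\sum_{i\in I}c_i\,a_ix_i^m+\sum_Ue'_U.
\end{equation}
Here $I$ is the set of variables used, $0\neq x_i\in M_i$, $e_U'\in U\cap\co_0^+$, and $q_1$ and the $c_i$ are positive elements of $\Z_T$. If $D=0$, we are done.

Let $D>0$. After moving an $m$th power into $c_i$, we may assume that $x_i$ is primitive in $M_i$. We extend it to a $\Z_T$-basis of $M_i$. In this basis, $y\mapsto a_iy^m$ is an $m$-ic form with coefficients in $W$. Choose a basis of $W$ in which these finitely many coefficients have coordinates in $\Z_T$. We obtain tuples of forms $f_i$, $i\in I$, that satisfy the assumptions of Proposition \ref{prop:absorb} with a moderate bound $H$. As $I$ is finite, the constant $C_1$ is standard, so the integer $q_2$ provided by that proposition is moderate.

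Multiply \eqref{eq:q1} by $q_2$, and put $q=q_1q_2$ and $\pi=q_2\sum c_ia_ix_i^m$. If $Q_I(y)\in\cA$, then $y_i\in M_i$ for all $i\in I$ by Corollary \ref{cor:rigid}. So the coordinates of $y$ are moderate, and every positive $N$ that is not moderate exceeds $(H+\|y\|)^{C_1}$. Proposition \ref{prop:absorb} now shows that $Q_I$ represents $Q_I(y)+N\pi$.
\end{proof}

\section{The uniform criterion}\label{S7}

\subsection{Proof of Theorem \ref{main}}

We continue with the notation of Section \ref{S5}. Let $\mathcal L$ be the union of the sets $\mathcal L(\beta_s)$ for $s\in J$. We apply Proposition \ref{prop:split} to the $\beta_s$ with $s\in J$, one after another. Each time, we include in $E_0$ all the sets $E_U$ with $U\in\mathcal L$, together with the sets $I$ already obtained. This gives sets $I_s$, integers $q_s$, and elements $\pi'_s$ (the element $\pi$ of the proposition). The sets $I_s$ and $E_U$ are finite and pairwise disjoint.

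For $s\in J$, write $\mu_s=q_sN_s+r_s$ with $0\leq r_s<q_s$. Then $r_s$ is moderate and $N_s$ is not. We have
\[
\alpha'=\rho'+\sum_{s\in J}N_s\pi'_s+\sum_{U\in\mathcal L}e_U,\qquad\text{where}\quad\rho'=\rho+\sum_{s\in J}r_s\beta_s\in\cA
\]
and $e_U\in U\cap\co_0^+$. By Lemma \ref{lem:A}(3), there is a representation $Q(y)=\rho'$ with support of size $O(\sqrt k)$.

For each $s\in J$, Proposition \ref{prop:split} lets us change $y$ on $I_s$ so that the value increases by $N_s\pi'_s$. For each $U\in\mathcal L$, the element $Q_{E_U}(y)+e_U$ lies in $U\cap\co_0^+$ by (a). By (b), we can change $y$ on $E_U$ so that the value increases by $e_U$. Only finitely many variables have changed, so $\alpha'$ has a representation with support of size $O(\sqrt k)$.

It remains to add the terms $n_s\pi_s$ in \eqref{eq:alpha}. By the Hilbert--Waring theorem, their total is a sum of at most $2dg$ terms of the form $t^m\pi_s$ with $t\in\st\Z$. We add these one at a time. At every stage, at most $O(\sqrt k)+2dgw<k$ variables are in use. So one of the $k$ disjoint representations of $\pi_s$ avoids all of them, and we multiply it by $t$.

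In the end we obtain a representation of $\alpha$ with support of size less than $k\leq n_\infty$. This contradicts the choice of the $\alpha_n$, and proves Theorem \ref{main}. \qed

\subsection{Critical elements of large norm}

\begin{proposition}\label{prop:sharp}
Let $d$ be even. There are infinitely many totally real fields $K$ of degree $d$ such that $\overline{\mathcal C}_K^{(m)}$ contains an element of norm $\gg_d\Delta_K$.
\end{proposition}

\begin{proof}
By \cite[Section 9.3]{pr}, an indecomposable is critical if it is not divisible by the $m$th power of a non-unit. We construct such an element.

Fix a prime $p\equiv1\pmod d$, and let $L$ be the totally real subfield of degree $d/2$ of the $p$th cyclotomic field. By the classical sieve for squarefree values of quadratic polynomials, $D=n^2+1$ is squarefree for infinitely many positive odd multiples $n$ of $p$. For such $n$ we have $D\equiv2\pmod4$ and $p\nmid D$. So $K=L(\sqrt D)$ satisfies
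\[
\co_K=\co_L\oplus\co_L\sqrt D,\qquad\Delta_K=\Delta_L^2(4D)^{d/2}.
\]
Consider the unit $\varepsilon=n+\sqrt D$. It has the same sign as $\sqrt D$ at every embedding. Hence $\alpha=\varepsilon\sqrt D$ is totally positive, and $\N(\alpha)=D^{d/2}\gg_d\Delta_K$.

Let $\gamma\in\co_K^+$, and write $\gamma/\varepsilon=x+y\sqrt D$ with $x,y\in\co_L$. Comparing the two extensions of each embedding of $L$ shows that $y$ is totally positive. For $\gamma=\alpha$ we get $y=1$, which is indecomposable in $\co_L$. Hence $\alpha$ is indecomposable. Finally, the primes dividing $D$ are unramified in $L$, so the ideal $\alpha\co_K=\sqrt D\,\co_K$ is squarefree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The length is invariant under multiplication by totally positive units. Let $\alpha$ be critical, and let $Q$ represent all classes except that of $\alpha$. If $\ell(\alpha)>C(m,d)$, then $Q$ is universal by Theorem \ref{main}, which is absurd. So $\ell(\alpha)\leq C(m,d)$, and Lemma \ref{lem:norm} gives $\N(\alpha)<(C(m,d)+1)^d\Delta_K$.

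There are $O(X(\log2X)^{d-1})$ ideals of norm at most $X$, and each principal ideal accounts for at most $m^{d-1}$ classes in $\co_K^+/\co_K^{\times m}$. This bounds the cardinality of $\overline{\mathcal C}_K^{(m)}$. The last assertion is Proposition \ref{prop:sharp}.
\end{proof}

\end{document}
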